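\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
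\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of multi-particle localization]{A short proof of Anderson localization for multi-particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the localization theorem of Bringmann and Mendelson for $N$ interacting particles on $\bZ$. It uses one Wegner estimate for Hermitian matrices and one scalar recursion. The single-site distribution only needs a bounded density.
\end{abstract}

\maketitle

\section{Introduction}

A sufficiently strong random potential traps quantum particles, a phenomenon known as \emph{Anderson localization} \cite{And58}. This paper concerns a fixed number $N$ of interacting particles. We briefly recall the methods for $N=1$ and then turn to general $N$.

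\subsection{Single-particle systems}
In arbitrary dimension, localization is usually derived from the decay of the Green's function. This decay can be proved by the \emph{multi-scale analysis} of Fr\"ohlich and Spencer \cite{FS83} or by the \emph{fractional moment method} of Aizenman and Molchanov \cite{AM93,ASFH01}. The \emph{eigensystem multi-scale analysis} of Elgart and Klein \cite{EK16} works with finite-volume eigenfunctions instead. Its conclusion is that, with high probability, a large cube carries a basis of exponentially decaying eigenfunctions.

\subsection{Multi-particle systems}
We work in dimension $d=1$. For $n\geq 1$ and $\lambda>0$, the $n$-particle Anderson Hamiltonian on $\ell^2(\bZ^n)$ is
\begin{equation*}
H=H^{(n)}=-\Delta+\lambda\sum_{j=1}^n\cV(x_j)+\sum_{1\leq i<j\leq n}\cU(x_i-x_j),
\end{equation*}
where $\Delta\varphi(\bx)=\sum_{\|\by-\bx\|_1=1}\varphi(\by)$. The interaction $\cU\colon\bZ\to\bR$ is supported in $[-r_0,r_0]$ for a fixed integer $r_0\geq1$. For a finite set $\Theta\subseteq\bZ^n$, we regard $H_\Theta=1_\Theta H1_\Theta$ as a real symmetric matrix on $\ell^2(\Theta)$.

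\begin{assumption}\label{assumption:V}
The random variables $\cV(u)$, $u\in\bZ$, are independent and have a common density $\rho\in L^\infty(\bR)$.
\end{assumption}

The random potential does not see the labels of the particles. One therefore uses the symmetrized distance and the associated cubes,
\begin{equation*}
d_S(\bx,\by)=\min_{\pi\in S_n}\max_{1\leq j\leq n}|x_j-y_{\pi(j)}|,
\qquad
\Lambda^{(n)}_L(\ba)=\{\bx\in\bZ^n\colon d_S(\bx,\ba)\leq L\},
\end{equation*}
where $L>0$ is real. We fix any $\tau\in(0,1)$ and take the following notion from \cite{EK16,BM20}.

\begin{definition}[$m$-localizing]
A cube $\Lambda=\Lambda_L^{(N)}(\ba)$ is $m$-localizing for $H$ if $H_\Lambda$ has an orthonormal eigenbasis in which each element $\varphi$ admits a center $\bx\in\Lambda$ with
\begin{equation*}
|\varphi(\by)|\leq e^{-m\,d_S(\bx,\by)}\qquad\text{for all }\by\in\Lambda\text{ such that }d_S(\bx,\by)\geq L^\tau.
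\end{equation*}
\end{definition}

\begin{theorem}[Anderson localization]\label{theorem:AL}
Suppose that Assumption \ref{assumption:V} holds, and let $N\geq1$ and $m,p>0$. There is a constant $K=e^{C(N)r_0(m+2)}$ such that, whenever $\lambda\geq K\|\rho\|_\infty$ and $L\geq1$,
\begin{equation}\label{eq:AL}
\inf_{\ba\in\bZ^N}\bP\big(\Lambda_L^{(N)}(\ba)\text{ is $m$-localizing for }H^{(N)}\big)
\geq1-K(N!)^2(2L+1)^{2N}e^{-L^\tau}.
\end{equation}
In particular, if $L_0\geq C(m,N,p)$, then the left-hand side is at least $1-L^{-p}$ for all $L\geq L_0$.
\end{theorem}

\begin{remark}
The last assertion is the main result of Bringmann and Mendelson \cite[Theorem 1.3]{BM20}. As in that statement, the dependence of $C(m,N,p)$ on the fixed parameters $\tau$ and $r_0$ is not displayed. In \cite{BM20}, the density must in addition be supported on a compact interval, on which it is bounded below and has a bounded derivative. Here these conditions are not needed, and the threshold for $\lambda$ does not involve $p$ or $L_0$. We do not try to match the particular growth in $m$ and $N$ of the constants listed in \cite[Remark 1.4]{BM20}.
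\end{remark}

Theorem \ref{theorem:AL} will follow from Markov's inequality and a bound on the eigenfunction correlator
\begin{equation*}
Q_\Theta(\bx,\by)=\sum_{E\in\sigma(H_\Theta)}\|\Pi_E\delta_\bx\|\,\|\Pi_E\delta_\by\|,
\end{equation*}
where $\Pi_E$ is the spectral projection of $H_\Theta$ at $E$. By the Cauchy--Schwarz inequality, $Q_\Theta\leq1$.

\begin{theorem}[Decay of correlators]\label{theorem:Q}
Suppose that Assumption \ref{assumption:V} holds, and let $N\geq1$ and $\mu\geq1$. There is a constant $K=e^{C(N)r_0\mu}$ such that, if $\lambda\geq K\|\rho\|_\infty$, then every cube $\Theta=\Lambda_L^{(N)}(\ba)$ satisfies
\begin{equation*}
\bE\,Q_\Theta(\bx,\by)\leq Ke^{-\mu\,d_S(\bx,\by)}\qquad\text{for all }\bx,\by\in\Theta.
\end{equation*}
\end{theorem}

Localization for arbitrary $N$ was first proved by Aizenman and Warzel \cite{AW09}, using fractional moments, and by Chulaevsky and Suhov \cite{CS09}, using multi-scale analysis. Both arguments induct on the number of particles. The bounds of \cite{AW09}, and those of Klein and Nguyen \cite{KN13}, decay in the Hausdorff distance. This distance does not separate $(a,a,b)$ from $(a,b,b)$, so they do not give Theorem \ref{theorem:AL} for $N\geq3$. Decay in $d_S$ was obtained by multi-scale analysis in \cite{Chu12b,CS14,BM20}, among others. These works compare the spectra of two cubes by a method of Chulaevsky \cite{Chu10}, which needs a separate theorem on the distribution of the sample mean of $\cV$ conditioned on its fluctuations.

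Our argument owes its outline to this literature. The doubling of scales and the quadratic recursion in Section \ref{section:inductive} are adapted from \cite{AW09}; see also the exposition \cite{Chu14}. Expanding in the eigenbasis of one of two independent subsystems is standard in multi-scale analysis, see e.g.\ \cite[Section 2.3]{KN13}. The passage from fixed to variable energies in Section \ref{section:main} is a version of an argument of Elgart, Tautenhahn, and Veseli\'c \cite{ETV11}. It is followed by the argument of Germinet and Klein \cite{GK01}, and we use both in the form given by Chulaevsky \cite{Chu12a,Chu12b}. The proof is short for two further reasons.

\begin{enumerate}[(i)]
\item Every average over the potential comes from Lemma \ref{lemma:matrix}, a Wegner estimate that requires no monotonicity in the individual variables. Applied to $H_\Phi\otimes1-1\otimes H_\Psi$, it replaces the theory of conditional means. Applied to a Schur complement, it replaces the weak-$L^1$ theorem of \cite{AENSS06} on which \cite{AW09} relies.
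\item The induction involves only the Green's function at a fixed energy, and proves its decay in the ordinary distance $\|\bx-\by\|_\infty$. It needs no covers, buffers, or chains of good cubes, and, unlike \cite{AW09}, it does not alternate between Green's functions and correlators. Decay in $d_S$ is considered once, after the induction is complete.
\end{enumerate}

None of the cited results is used in the proofs.

\subsection{Notation}
We set
\begin{equation*}
s=2/3\qquad\text{and}\qquad\kappa=\|\rho\|_\infty/\lambda,
\end{equation*}
and always assume that $\kappa\leq1$. The variables $v_u=\lambda\cV(u)$ have densities bounded by $\kappa$. The letter $C$ denotes constants that depend only on the particle number. Once a rate $\mu\geq1$ is given, $K$ denotes constants of the form $e^{Cr_0\mu}$. Both may increase from line to line.

For $\bx\in\bZ^n$, let $\diam\bx=\max_{i,j}|x_i-x_j|$, and let $\widehat\bx$ be the non-decreasing rearrangement of $\bx$. Each entry $\widehat x_k=\min_{\#J=k}\max_{j\in J}x_j$ is a symmetric function of $\bx$ and is $1$-Lipschitz for $\|\cdot\|_\infty$. Hence $\|\widehat\bx-\widehat\by\|_\infty\leq d_S(\bx,\by)$. The reverse inequality is clear, and we recover the identity of \cite[Appendix A]{BM20},
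\begin{equation}\label{eq:sort}
d_S(\bx,\by)=\|\widehat\bx-\widehat\by\|_\infty.
\end{equation}

Let $\Theta\subseteq\bZ^n$ be finite. We write $G_\Theta(E)=(H_\Theta-E)^{-1}$ for real $E\notin\sigma(H_\Theta)$, and $G_\Theta(\bx,\by;E)$ for the entries of this symmetric matrix. The boundary of $\Phi\subseteq\Theta$ is
\begin{equation*}
\partial\Phi=\{(\bu,\bu')\in\Phi\times(\Theta\setminus\Phi)\colon\|\bu-\bu'\|_1=1\},
\end{equation*}
so that $\#\partial\Phi\leq2n\,\#\Phi$. If $(H_\Theta-E)\psi$ vanishes on $\Phi$, then $(H_\Phi-E)1_\Phi\psi=\sum_{\partial\Phi}\psi(\bu')\delta_\bu$. For $E\notin\sigma(H_\Phi)$, it follows that
\begin{equation}\label{eq:boundary}
\psi(\bx)=\sum_{(\bu,\bu')\in\partial\Phi}G_\Phi(\bx,\bu;E)\,\psi(\bu')\qquad\text{for all }\bx\in\Phi.
\end{equation}
This applies to eigenfunctions of $H_\Theta$ and to $\psi=G_\Theta(\cdot,\by;E)$ with $\by\notin\Phi$. Finally, for $\bx\in\Theta$ and an integer $r\geq1$, we put
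\begin{equation*}
\Theta_r(\bx)=\{\bw\in\Theta\colon\|\bw-\bx\|_\infty\leq r\}.
\end{equation*}
If $(\bu,\bu')\in\partial\Theta_r(\bx)$, then $\|\bu-\bx\|_\infty=r$.

\section{Multi-particle Wegner estimates}

The following proposition collects the two Wegner estimates that we need.

\begin{proposition}\label{prop:wegner}
Let $\Theta\subseteq\bZ^n$ be finite.
\begin{enumerate}[(i)]
\item A given $E\in\bR$ is almost surely not an eigenvalue of $H_\Theta$. Moreover, let $\cS\subseteq\bZ$, and let $P$ project onto the configurations in $\Theta$ with at least one particle in $\cS$. Then, for all $t>0$,
\begin{equation}\label{eq:wegner_one}
\bP\big(\|PG_\Theta(E)P\|>t\;\big|\;(v_u)_{u\notin\cS}\big)\leq2\pi n\kappa\,\#\Theta\;t^{-1}.
\end{equation}
\item Let $\bx,\by\in\Theta$ satisfy $d_S(\bx,\by)>2r$, and put $\Phi=\Theta_r(\bx)$ and $\Psi=\Theta_r(\by)$. Then, for all $\eps>0$,
\begin{equation}\label{eq:wegner_two}
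\bP\big(\dist(\sigma(H_\Phi),\sigma(H_\Psi))\leq\eps\big)\leq4\pi n\kappa\,\#\Phi\,\#\Psi\;\eps.
\end{equation}
\end{enumerate}
\end{proposition}

For $\cS=\bZ$, we have $P=1$, and \eqref{eq:wegner_one} is the usual Wegner estimate \cite{Weg81,Kir07}. The difficulty in \eqref{eq:wegner_two} is that $H_\Phi$ and $H_\Psi$ may depend on exactly the same random variables. We have not found this estimate for general bounded densities in the literature; compare the discussion in \cite{KNR16}.

\subsection{A matrix estimate and its applications}
The proof of the next lemma starts like the usual proof of Wegner's estimate. In place of monotonicity, it uses that a determinant is a polynomial in each variable, a familiar tool for sign-indefinite models (see e.g.\ \cite{ETV11}).

\begin{lemma}\label{lemma:matrix}
Let $A=B+\sum_uv_uA_u$ be a finite sum, where the $v_u$ are independent real random variables with densities bounded by $\kappa$, and $B$ and the $A_u$ are deterministic Hermitian matrices. If $\sum_uA_u\geq1$, then, for all $\eps>0$,
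\begin{equation*}
\bP\big(\dist(0,\sigma(A))\leq\eps\big)\leq2\pi\kappa\eps\sum_u\rank A_u.
\end{equation*}
\end{lemma}

\begin{proof}
Let $M=\Im(A-i\eps)^{-1}=\eps(A^2+\eps^2)^{-1}\geq0$. Fix all variables except $v_u$. Then $f(v_u)=\det(A-i\eps)$ is a polynomial of degree $k\leq\rank A_u$, and its zeros $z_1,\dots,z_k$ are not real. By Jacobi's formula,
\begin{equation*}
\Tr(A_uM)=\Im\frac{f'(v_u)}{f(v_u)}=\sum_{j=1}^k\frac{\Im z_j}{|v_u-z_j|^2}.
\end{equation*}
Each summand has $L^1(\mathrm{d}v_u)$-norm $\pi$. Therefore
\begin{equation*}
\bE\Tr M\leq\sum_u\bE\Tr(A_uM)\leq\pi\kappa\sum_u\rank A_u.
\end{equation*}
If $\dist(0,\sigma(A))\leq\eps$, then $\Tr M\geq1/(2\eps)$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wegner}]
Let $N_u$ be multiplication by the number of particles at the site $u$. The random part of $H_\Theta$ is $\sum_uv_uN_u$, and on $\ell^2(\Theta)$ we have
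\begin{equation}\label{eq:rank}
\sum_uN_u=n\qquad\text{and}\qquad\sum_u\rank N_u\leq\sum_u\Tr N_u=n\,\#\Theta.
\end{equation}

(i) The first claim follows from Lemma \ref{lemma:matrix} with $A=H_\Theta-E$ and $\eps\to0$. It also applies to the set $\Theta'\subseteq\Theta$ of configurations with no particle in $\cS$. By Schur's formula, $PG_\Theta(E)P$ is almost surely the inverse, on the range of $P$, of
\begin{equation*}
A=P(H_\Theta-E)P-P\Delta1_{\Theta'}G_{\Theta'}(E)1_{\Theta'}\Delta P.
\end{equation*}
The second term does not depend on $(v_u)_{u\in\cS}$, and $\sum_{u\in\cS}N_u\geq1$ on the range of $P$. With the other variables fixed, Lemma \ref{lemma:matrix} and \eqref{eq:rank} give \eqref{eq:wegner_one}.

(ii) As in \cite{Chu10}, we look for a region in which the two sets have different numbers of particles. By \eqref{eq:sort}, we may assume that $\widehat x_k+r<\widehat y_k-r$ for some $k$. Let $\cS=\{u\in\bZ\colon u\leq\widehat x_k+r\}$. Every configuration in $\Phi$ has at least $k$ particles in $\cS$, and every configuration in $\Psi$ has at most $k-1$. On $\ell^2(\Phi)\otimes\ell^2(\Psi)$, consider
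\begin{equation*}
A=H_\Phi\otimes1-1\otimes H_\Psi\qquad\text{and}\qquad A_u=N_u\otimes1-1\otimes N_u.
\end{equation*}
Then $\sum_{u\in\cS}A_u\geq1$, and $\sum_u\rank A_u\leq2n\,\#\Phi\,\#\Psi$ by \eqref{eq:rank}. Since $\sigma(A)=\sigma(H_\Phi)-\sigma(H_\Psi)$, we obtain \eqref{eq:wegner_two} from Lemma \ref{lemma:matrix} after conditioning on $(v_u)_{u\notin\cS}$.
\end{proof}

\section{Preparations}

We introduce the sets and the quantity on which we will induct.

\subsection{Domains}
The following class contains the symmetrized cubes and is closed under intersection with product sets.

\begin{definition}
An $n$-particle domain is a set $\Lambda_L^{(n)}(\ba)\cap(I_1\times\dots\times I_n)$, where $L>0$, $\ba\in\bZ^n$, and $I_1,\dots,I_n\subseteq\bZ$.
\end{definition}

Near a configuration of large diameter, a domain factors. For $J\subseteq\{1,\dots,n\}$, we write $\bw_J=(w_j)_{j\in J}$, with the indices in increasing order.

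\begin{lemma}\label{lemma:factor}
Let $\Theta$ be an $n$-particle domain, let $r\geq r_0$ be an integer, and let $\bx\in\Theta$ satisfy $\diam\bx\geq3nr$. Then there is a non-empty proper subset $J\subseteq\{1,\dots,n\}$ such that, in the coordinates $(\bw_J,\bw_{J^c})$,
\begin{equation*}
\Theta_r(\bx)=\Phi_1\times\Phi_2\qquad\text{and}\qquad H_{\Theta_r(\bx)}=H_{\Phi_1}\otimes1+1\otimes H_{\Phi_2},
\end{equation*}
where $\Phi_1$ and $\Phi_2$ are domains and $H_{\Phi_1}$ and $H_{\Phi_2}$ are independent.
\end{lemma}

\begin{proof}
There is a $k$ with $\widehat x_{k+1}-\widehat x_k>3r$. Let $J$ index the $k$ particles to the left of this gap. Write $\Theta_r(\bx)=\Lambda_L^{(n)}(\ba)\cap\prod_jI_j$ with $I_j\subseteq[x_j-r,x_j+r]$. For $i\in J$ and $j\notin J$, the set $I_i$ lies to the left of $I_j$, at a distance greater than $r_0$. Hence, for $\bw\in\prod_jI_j$, the vector $\widehat\bw$ is the rearrangement of $\bw_J$ followed by that of $\bw_{J^c}$. By \eqref{eq:sort}, we get $\Theta_r(\bx)=\Phi_1\times\Phi_2$ with
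\begin{equation*}
\Phi_1=\Lambda_L^{(k)}(\widehat a_1,\dots,\widehat a_k)\cap\prod_{j\in J}I_j,
\qquad
\Phi_2=\Lambda_L^{(n-k)}(\widehat a_{k+1},\dots,\widehat a_n)\cap\prod_{j\notin J}I_j.
\end{equation*}
The two groups of particles do not interact and occupy disjoint sets of sites, which gives the remaining claims.
\end{proof}

\subsection{Fractional moments}
For $\bx,\by\in\Theta$, let $g_\Theta(\bx,\by)$ be the function
\begin{equation*}
E\mapsto g_\Theta(\bx,\by;E)=\bE\,|G_\Theta(\bx,\by;E)|^s.
\end{equation*}
We measure functions of the energy in the norm
\begin{equation*}
\|f\|_*=\sup_{E\in\bR}|f(E)|+\int_\bR|f(E)|\,\mathrm{d}E.
\end{equation*}
It is translation invariant and satisfies $\|fh\|_*\leq\|f\|_*\|h\|_*$. We will use Minkowski's inequality for this norm, as well as $|\sum_ja_j|^s\leq\sum_j|a_j|^s$, without comment.

\section{Initial step}

The induction starts from an a priori bound. No smallness is required at this stage.

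\begin{proposition}\label{prop:initial}
Let $\Theta\subseteq\bZ^n$ be finite, let $T>0$, and let $\bx,\by\in\Theta$ be distinct. Then
\begin{align}
\big\|\bE\,(\|G_\Theta(\cdot)\|^s-T^s)_+\big\|_*&\leq C\,\#\Theta\;T^{-1/3},\label{eq:tail}\\
\|g_\Theta(\bx,\by)\|_*&\leq C\,\#\Theta.\label{eq:apriori}
\end{align}
\end{proposition}

\begin{proof}
Let $q_t(E)=\bP(\|G_\Theta(E)\|>t)$. We bound its supremum by \eqref{eq:wegner_one} with $\cS=\bZ$. Its integral is the expected measure of the $t^{-1}$-neighborhood of $\sigma(H_\Theta)$, which is at most $2\,\#\Theta/t$. Thus $\|q_t\|_*\leq C\,\#\Theta/t$. Integrating against $st^{s-1}\,\mathrm{d}t$ over $t>T$ gives \eqref{eq:tail}.

Write $G=G_\Theta(E)$, and let $\chi$ be the projection onto $\delta_\bx$. Since $\bx\neq\by$, the number $G(\bx,\by)$ is the $(\bx,\by)$-entry of $[\chi,G]=G[H_\Theta,\chi]G$. The potentials commute with $\chi$, so $\|[H_\Theta,\chi]\|\leq4n$. Hence
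\begin{equation*}
|G(\bx,\by)|\leq\min\big(\|G\|,\,4n\|G\|^2\big).
\end{equation*}
The bound on $q_t$ now yields
\begin{equation*}
\|g_\Theta(\bx,\by)\|_*\leq C\,\#\Theta\int_0^\infty t^{-1/3}\min(t^{-1},t^{-1/2})\,\mathrm{d}t\leq C\,\#\Theta.\qedhere
\end{equation*}
\end{proof}

\section{Inductive step}\label{section:inductive}

The goal of this section is the following estimate.

\begin{theorem}[Decay of the Green's function]\label{theorem:G}
Let $n\geq1$. For every $\mu\geq1$, there is a $K$ such that, if $\kappa\leq1/K$, then
\begin{equation*}
\|g_\Theta(\bx,\by)\|_*\leq K\,\#\Theta\;e^{-\mu\|\bx-\by\|_\infty}
\end{equation*}
for all $n$-particle domains $\Theta$ and all distinct $\bx,\by\in\Theta$.
\end{theorem}

We argue by induction on $n$. For the rest of this section, we fix $n\geq1$ and assume Theorem \ref{theorem:G} for all smaller particle numbers and all rates. For $n=1$, this assumes nothing and the next proposition is vacuous.

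\begin{proposition}[Induction step in the particle number]\label{prop:split}
For every $\mu\geq1$, there is a $K$ with the following property. Let $\kappa\leq1/K$ and $R\geq1$, let $\Theta$ be an $n$-particle domain, and let $\bx,\by\in\Theta$ satisfy $\|\bx-\by\|_\infty\geq R/2$ and $\diam\bx\geq R/2$. Then
\begin{equation*}
\|g_\Theta(\bx,\by)\|_*\leq K\,\#\Theta\;e^{-\mu R}.
\end{equation*}
\end{proposition}

\begin{proof}
If $R<6nr_0$, the claim follows from \eqref{eq:apriori}. Otherwise, $r=\lfloor R/(6n)\rfloor\geq r_0$, and Lemma \ref{lemma:factor} gives $\Phi:=\Theta_r(\bx)=\Phi_1\times\Phi_2$. Note that $\by\notin\Phi$.

Let $(\bu,\bu')\in\partial\Phi$. Then $\|\bu_J-\bx_J\|_\infty=r$ or $\|\bu_{J^c}-\bx_{J^c}\|_\infty=r$. The two cases are treated alike, so we consider the first. Summing over a real orthonormal eigenbasis $(\varphi,\theta)$ of $H_{\Phi_2}$, we have
\begin{equation*}
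G_\Phi(\bx,\bu;E)=\sum_{(\varphi,\theta)}\varphi(\bx_{J^c})\,\varphi(\bu_{J^c})\,G_{\Phi_1}(\bx_J,\bu_J;E-\theta).
\end{equation*}
Since $|\varphi|\leq1$ and the eigenvalues $\theta$ are independent of $H_{\Phi_1}$,
\begin{equation*}
g_\Phi(\bx,\bu;E)\leq\bE\sum_{(\varphi,\theta)}g_{\Phi_1}(\bx_J,\bu_J;E-\theta).
\end{equation*}
Translation invariance and the induction hypothesis with rate $\nu=24n\mu$ give
\begin{equation}\label{eq:product}
\|g_\Phi(\bx,\bu)\|_*\leq\#\Phi_2\,\|g_{\Phi_1}(\bx_J,\bu_J)\|_*\leq K\,\#\Phi\;e^{-\nu r}.
\end{equation}

To pass from $\Phi$ to $\Theta$, let $Y=\sum_{\partial\Phi}|G_\Phi(\bx,\bu;E)|^s$. By \eqref{eq:boundary}, for any $T>0$,
\begin{equation*}
|G_\Theta(\bx,\by;E)|^s\leq\|G_\Theta(E)\|^s\min(1,Y)\leq T^sY+(\|G_\Theta(E)\|^s-T^s)_+.
\end{equation*}
We take $T=e^{\nu r}$ and use \eqref{eq:product} and \eqref{eq:tail}. This yields
\begin{equation*}
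\|g_\Theta(\bx,\by)\|_*\leq K(2r+1)^n\,\#\Theta\;e^{-\nu r/3}.
\end{equation*}
The claim follows because $(2r+1)^ne^{-\nu r/12}\leq C$ and $\nu r/4\geq\mu R-6n\mu$.
\end{proof}

We now turn to the length scale. A pair $(\bx,\by)$ is called \emph{$R$-distant} if
\begin{equation*}
\|\bx-\by\|_\infty\geq R/2\qquad\text{and}\qquad\max_{i,j}|x_i-y_j|\geq R.
\end{equation*}
This holds, in particular, if $\|\bx-\by\|_\infty\geq R$. For $R\geq1$, define
\begin{equation*}
b(R)=\sup\frac{\|g_\Theta(\bx,\by)\|_*}{\#\Theta},
\end{equation*}
where the supremum runs over all $n$-particle domains $\Theta$ and all $R$-distant pairs in $\Theta$. By \eqref{eq:apriori}, we have $b(R)\leq C$.

\begin{proposition}[Induction step in the scale]\label{prop:scale}
For every $\mu\geq1$, there is a $K$ such that, if $\kappa\leq1/K$, then for all integers $R\geq1$,
\begin{equation}\label{eq:recursion}
b(2R+2)\leq C\kappa^sR^{4n}\,b(R)^2+Ke^{-3\mu R}.
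\end{equation}
\end{proposition}

\begin{proof}
Let $(\bx,\by)$ be a $(2R+2)$-distant pair in a domain $\Theta$. If $\bx$ or $\by$ has diameter at least $R/2$, then Proposition \ref{prop:split} with rate $3\mu$ and the symmetry of $G_\Theta$ give the second term in \eqref{eq:recursion}. Assume therefore that both diameters are less than $R/2$. Choose $i,j$ with $|x_i-y_j|\geq2R+2$, and set
\begin{gather*}
I=[x_i-R,x_i+R],\qquad I'=[y_j-R,y_j+R],\qquad\cS=\bZ\setminus(I\cup I'),\\
\Phi=\Theta\cap I^n,\qquad\Psi=\Theta\cap(I')^n.
\end{gather*}
The domains $\Phi$ and $\Psi$ contain $\bx$ and $\by$, respectively, and $I\cap I'=\emptyset$.

If $(\bu,\bu')\in\partial\Phi$, then $|u_k-x_i|=R$ and $|u_k'-x_i|=R+1$ for some $k$. It follows that $|u_k-x_k|\geq R/2$ and $|u_k'-y_j|\geq R+1$. Thus $(\bx,\bu)$ is $R$-distant and $\bu'$ has a particle in $\cS$. In particular, $\bu'\notin\Psi$. Likewise, if $(\bv,\bv')\in\partial\Psi$, then $(\by,\bv)$ is $R$-distant and $\bv'$ has a particle in $\cS$.

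Applying \eqref{eq:boundary} first in $\Phi$ and then in $\Psi$, we obtain
\begin{equation*}
G_\Theta(\bx,\by;E)=\sum_{\substack{(\bu,\bu')\in\partial\Phi\\(\bv,\bv')\in\partial\Psi}}
G_\Phi(\bx,\bu;E)\,G_\Theta(\bu',\bv';E)\,G_\Psi(\by,\bv;E).
\end{equation*}
The outer factors depend only on the potential in $I$ and in $I'$, respectively. For the middle factor, \eqref{eq:wegner_one} gives
\begin{equation*}
\bE\big(|G_\Theta(\bu',\bv';E)|^s\;\big|\;(v_u)_{u\notin\cS}\big)
\leq\int_0^\infty st^{s-1}\min\Big(1,\frac{2\pi n\kappa\,\#\Theta}{t}\Big)\,\mathrm{d}t
\leq C\kappa^s\,\#\Theta.
\end{equation*}
Since the outer factors are independent of each other, we conclude that
\begin{align*}
\|g_\Theta(\bx,\by)\|_*
&\leq C\kappa^s\,\#\Theta\sum_{\partial\Phi\times\partial\Psi}\|g_\Phi(\bx,\bu)\|_*\,\|g_\Psi(\by,\bv)\|_*\\
&\leq C\kappa^s\,\#\Theta\;(\#\Phi\,\#\Psi)^2\,b(R)^2.
\end{align*}
As $\#\Phi,\#\Psi\leq(3R)^n$, this gives the first term in \eqref{eq:recursion}.
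\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:G}]
Let $R_0=1$ and $R_{k+1}=2R_k+2\leq4R_k$, and put $\beta_k=R_k^{4n}e^{\mu R_k}b(R_k)$. Then $\beta_0\leq Ce^\mu$, and \eqref{eq:recursion} implies
\begin{equation*}
\beta_{k+1}\leq4^{4n}e^{2\mu}\big(C\kappa^s\beta_k^2+KR_k^{4n}e^{-\mu R_k}\big).
\end{equation*}
Hence there is a constant $M=e^{Cr_0\mu}$, independent of $k$ and $\kappa$, with
\begin{equation*}
\beta_0\leq M\qquad\text{and}\qquad\beta_{k+1}\leq M(\kappa^s\beta_k^2+1).
\end{equation*}
If $\kappa$ also satisfies $4M^2\kappa^s\leq1$, then $\beta_k\leq2M$ for all $k$. Given distinct $\bx,\by\in\Theta$, choose $k$ with $R_k\leq\|\bx-\by\|_\infty<R_{k+1}$. Then
\begin{equation*}
\|g_\Theta(\bx,\by)\|_*\leq\#\Theta\;b(R_k)\leq2M\,\#\Theta\;e^{-\mu\|\bx-\by\|_\infty/4}.
\end{equation*}
Replacing $\mu$ by $4\mu$ completes the induction.
\end{proof}

\section{Proof of main theorem}\label{section:main}

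It remains to pass from Green's functions to eigenfunctions.

\begin{proof}[Proof of Theorem \ref{theorem:Q}]
Since $Q_\Theta\leq1$, we may assume that $d_S(\bx,\by)\geq3$. Set
\begin{equation*}
r=\lfloor d_S(\bx,\by)/3\rfloor,\qquad\eps=e^{-4\mu r},\qquad\Phi=\Theta_r(\bx),\qquad\Psi=\Theta_r(\by).
\end{equation*}

\smallskip\noindent\textbf{Step 1: The good event.}
Let $\cE$ be the event that $\dist(\sigma(H_\Phi),\sigma(H_\Psi))>2\eps$ and that
\begin{equation}\label{eq:good}
\int_\bR|G_\Phi(\bx,\bu;t)|^s\,\mathrm{d}t<\frac{\eps^4}{4}
\qquad\text{and}\qquad
\int_\bR|G_\Psi(\by,\bv;t)|^s\,\mathrm{d}t<\frac{\eps^4}{4}
\end{equation}
for all $(\bu,\bu')\in\partial\Phi$ and $(\bv,\bv')\in\partial\Psi$. By Theorem \ref{theorem:G} with rate $20\mu$, each of these integrals has expectation at most $K(2r+1)^N\eps^5$. Markov's inequality, a union bound, and \eqref{eq:wegner_two} give
\begin{equation}\label{eq:bad}
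\bP(\cE^c)\leq K(2r+1)^{2N}\eps.
\end{equation}

\smallskip\noindent\textbf{Step 2: A bound at every energy.}
Suppose that $\cE$ occurs, and let $E\in\bR$. Then $E$ is at a distance greater than $\eps$ from $\sigma(H_\Phi)$ or from $\sigma(H_\Psi)$. In the first case, we claim that
\begin{equation}\label{eq:all_energies}
|G_\Phi(\bx,\bu;E)|\leq\eps\qquad\text{for all }(\bu,\bu')\in\partial\Phi.
\end{equation}
Indeed, if $|t-E|\leq\eps^3/4$, then $\|G_\Phi(t)\|\leq2/\eps$, and the resolvent identity gives $\|G_\Phi(t)-G_\Phi(E)\|\leq\eps/2$. If \eqref{eq:all_energies} failed, the corresponding integral in \eqref{eq:good} would be at least $(\eps^3/2)(\eps/2)^s\geq\eps^4/4$, a contradiction. In the second case, the same argument bounds $|G_\Psi(\by,\bv;E)|$ by $\eps$.

\smallskip\noindent\textbf{Step 3: The correlator.}
Still on $\cE$, let $E\in\sigma(H_\Theta)$. In the first case, we apply \eqref{eq:boundary} and \eqref{eq:all_energies} to the unit vectors in the range of $\Pi_E$ and obtain
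\begin{equation*}
\|\Pi_E\delta_\bx\|\leq\eps\sum_{\partial\Phi}\|\Pi_E\delta_{\bu'}\|.
\end{equation*}
In the second case, the analogous bound holds for $\|\Pi_E\delta_\by\|$. Summing over $E$ yields
\begin{equation*}
Q_\Theta(\bx,\by)\leq\eps\sum_{\partial\Phi}Q_\Theta(\bu',\by)+\eps\sum_{\partial\Psi}Q_\Theta(\bx,\bv')\leq4N(2r+1)^N\eps.
\end{equation*}
On $\cE^c$, we use $Q_\Theta\leq1$ and \eqref{eq:bad}. Altogether, $\bE\,Q_\Theta(\bx,\by)\leq K(2r+1)^{2N}e^{-4\mu r}$. Since $(2r+1)^{2N}e^{-\mu r}\leq C$ and $d_S(\bx,\by)\leq3r+2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:AL}]
Let $\Lambda=\Lambda_L^{(N)}(\ba)$, so that $\#\Lambda\leq N!\,(2L+1)^N$. We may assume that $\#\Lambda\leq e^{L^\tau}$, since otherwise the right-hand side of \eqref{eq:AL} is negative. We apply Theorem \ref{theorem:Q} with $\mu=m+2$. By Markov's inequality and a union bound, with probability at least $1-K(\#\Lambda)^2e^{-L^\tau}$ we have
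\begin{equation*}
Q_\Lambda(\bx,\by)\leq e^{-(m+1)d_S(\bx,\by)}\qquad\text{for all }\bx,\by\in\Lambda\text{ with }d_S(\bx,\by)\geq L^\tau.
\end{equation*}
On this event, let $\varphi$ be any normalized eigenfunction of $H_\Lambda$, and let $\bx$ maximize $|\varphi|$. Then $|\varphi(\bx)|\geq(\#\Lambda)^{-1/2}\geq e^{-L^\tau}$. For all $\by\in\Lambda$ with $d_S(\bx,\by)\geq L^\tau$, it follows that
\begin{equation*}
|\varphi(\by)|\leq e^{L^\tau}|\varphi(\bx)\varphi(\by)|\leq e^{L^\tau}Q_\Lambda(\bx,\by)\leq e^{-m\,d_S(\bx,\by)}.
\end{equation*}
Thus $\Lambda$ is $m$-localizing, which proves \eqref{eq:AL}. The last assertion holds because $K(N!)^2(2L+1)^{2N}L^pe^{-L^\tau}\to0$ as $L\to\infty$.
\end{proof}

\end{document}
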